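\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,parskip,geometry}
\makeatletter
\def\thm@space@setup{\thm@preskip=\parskip \thm@postskip=0pt}
\makeatother

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tod}{\,\stackrel{d}{\rightarrow}\,}

\begin{document}
\title{\textbf{Critical random forests by a change of measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(N,m)$ be a uniform forest with $N$ labelled vertices and $m$ edges, and let $F(N,p)$ be $G(N,p)$ conditioned to have no cycles. Martin and Yeo showed that in the critical window the rescaled tree sizes of both models converge in $\ell^2$ to the excursion lengths of a reflected diffusion. We give a short proof. The first trees of the forest have an explicit density with respect to independent Poisson Galton--Watson trees, and this density converges to the Girsanov density of the diffusion with respect to reflected Brownian motion. The argument also gives convergence of the exploration process, and it corrects the published formula for the drift.
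\end{abstract}

\section{Introduction}

Consider the Erd\H{o}s--R\'enyi graph $G(N,p)$ with $p=N^{-1}+\lambda N^{-4/3}$. Aldous \cite{Aldous} proved that its component sizes, ranked and divided by $N^{2/3}$, converge in distribution in $\ell^2$. The limit is the ranked sequence of excursion lengths of a reflected Brownian motion whose drift at time $t$ is $\lambda-t$.

Random forests have the same critical window. Let $F(N,m)$ be uniform among the forests on $[N]$ with $m$ edges, and let $F(N,p)$ be $G(N,p)$ conditioned to be a forest. Building on Britikov's enumeration \cite{Britikov}, {\L}uczak and Pittel \cite{LP} found the limit law of the size of the $k$th largest tree of $F(N,m)$. Martin and Yeo \cite{MY} then obtained the analogue of Aldous's theorem for both models, with a diffusion whose drift has an extra term depending on its height.

Their proof explores $F(N,p)$ one vertex at a time and estimates the effect of the conditioning on each step. Here we explore $F(N,m)$ one tree at a time. Removing a whole tree leaves a uniform forest, so the effect of the conditioning is an exact telescoping product. The limit of this product is identified by one application of It\^o's formula.

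\subsection{Definition of the diffusion}

For $t\in\R$ write $w=w(t)=\sqrt{2it}$, using the principal branch. Let
\begin{equation}\label{eq:g}
g(x)=\frac1{2\pi}\int_\R e^{itx+w^3/3}\dd t
=\frac1\pi\int_0^\infty \exp\left(-\tfrac23t^{3/2}\right)\cos\left(xt+\tfrac23t^{3/2}\right)\dd t .
\end{equation}
This is the density of the $3/2$-stable variable $X$ with $\E{e^{-itX}}=e^{w^3/3}$. Like every stable density of index greater than $1$, it is continuous, strictly positive on $\R$, and vanishes at $\pm\infty$ (see \cite{Zolotarev}).

\begin{definition}
For $x\in\R$ put $\alpha(0,x)=0$, and for $b>0$ put
\begin{equation}\label{eq:alpha}
\alpha(b,x)=\frac{\int_0^\infty a^{-1/2}g(x-a)e^{-b^2/(2a)}\dd a}{\int_0^\infty a^{-3/2}g(x-a)e^{-b^2/(2a)}\dd a}.
\end{equation}
\end{definition}

\begin{prop}\label{prop:exists}
Let $\lambda\in\R$ and let $W$ be a standard Brownian motion. There is a unique pair $(Z^\lambda,L^\lambda)$ of continuous non-negative processes, adapted to $W$, such that
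\begin{equation}\label{eq:SDE}
Z^\lambda(t)=W(t)+\int_0^t\left[\lambda-s-\alpha(Z^\lambda(s),\lambda-s)\right]\dd s+L^\lambda(t),
\end{equation}
where $L^\lambda$ is non-decreasing, $L^\lambda(0)=0$ and $\int_0^\infty Z^\lambda\dd L^\lambda=0$.
\end{prop}

The proof is in Section \ref{sec:diffusion}. We write $\cC^\lambda$ for the lengths of the excursions of $Z^\lambda$ from $0$, \emph{ranked}, that is, listed in non-increasing order. We shall see that these lengths are almost surely square-summable.

\subsection{Main results}

For a forest $F$ on $[N]$, let $\cC(F)$ be the ranked sequence of its tree sizes, divided by $N^{2/3}$ and padded with zeros.

\begin{theorem}\label{thm:m}
Let $\lambda\in\R$, and let $m=m(N)$ satisfy $2m=N+(\lambda+o(1))N^{2/3}$. Then $\cC(F(N,m))\tod\cC^\lambda$ in $\ell^2$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:p}
Let $\lambda\in\R$, and let $p=p(N)$ satisfy $Np=1+(\lambda+o(1))N^{-1/3}$. Then $\cC(F(N,p))\tod\cC^\lambda$ in $\ell^2$ as $N\to\infty$.
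\end{theorem}

These are the main theorems of \cite{MY}, for the same sequences $m$ and $p$ and in the same topology, with three computational slips corrected. We list the slips in Section \ref{sec:slips}. In Section \ref{sec:printed} we show that the statements are false as printed there.

\subsection{Exploration processes}

List the trees of a forest on $[N]$ as $T_1,T_2,\dots$ in order of their smallest labels. Root each tree at its smallest label, and order the children of each vertex by label. Forgetting the labels, we regard the $T_i$ as plane trees. Let $n_i=|T_1|+\dots+|T_i|$, with $n_0=0$.

Visit the trees in turn, each in breadth-first order, and let $c_n$ be the number of children of the $n$th vertex visited. The \emph{reflected exploration process} counts the vertices seen but not yet visited:
\[
Z_0=0,\qquad Z_n=(Z_{n-1}-1)^++c_n .
\]
Its zeros in $[0,N]$ are the times $n_i$, and we set $Z_n=0$ for $n>N$. Put $\tilde Z^N(t)=N^{-1/3}Z_{\fl{tN^{2/3}}}$. For $F(N,p)$, the next result is also due to Martin and Yeo.

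\begin{theorem}\label{thm:expl}
In the setting of Theorem \ref{thm:m} or Theorem \ref{thm:p}, $\tilde Z^N\tod Z^\lambda$ for the topology of uniform convergence on compact intervals.
\end{theorem}

We compare $Z^\lambda$ with reflected Brownian motion at inverse local times, which are the counterparts of the times $n_i$. For a standard Brownian motion $B$, write
\[
L(t)=-\min_{s\le t}B(s),\qquad R=B+L,\qquad \tau(u)=\inf\{t:L(t)>u\}.
\]
Similarly let $\tau^\lambda(u)=\inf\{t:L^\lambda(t)>u\}$. Since $L^\lambda$ is finite, $\tau^\lambda(u)\to\infty$ as $u\to\infty$. The following proposition, also proved in Section \ref{sec:diffusion}, is the only other property of the diffusion that we need.

\begin{prop}\label{prop:density}
Fix $u>0$. Then $\tau^\lambda(u)<\infty$ almost surely, and for every bounded measurable $\Phi$,
\[
\E{\Phi\big(Z^\lambda(t),\,t\le\tau^\lambda(u)\big)}=\E{D_u\,\Phi\big(R(t),\,t\le\tau(u)\big)},
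\]
where
\begin{equation}\label{eq:D}
D_u=\frac{g(\lambda-\tau(u))}{g(\lambda)}\exp\left(\int_0^u(\tau(y)-\lambda)\dd y\right).
\end{equation}
In particular $\E{D_u}=1$.
\end{prop}

\subsection{Discussion}

\subsubsection{Earlier work}

Counting forests by means of a random walk and a local limit theorem is classical; see Britikov \cite{Britikov} and Kolchin \cite{Kolchin}. Contat and Curien \cite[Section 7.4]{CC} use this representation to describe the limiting tree sizes as the jumps of a conditioned $3/2$-stable process. As far as we know, the identification of that limit with the excursion lengths of a diffusion has been available only through \cite{MY}.

Treating a size-biased exploration as a change of measure of an i.i.d.\ sequence is the method of Conchon-Kerjan and Goldschmidt \cite{CKG}, who apply it to the degrees in a configuration model. Goldschmidt and Hill \cite{GH} apply it to the degrees of a conditioned branching process. For $\lambda=0$, the density \eqref{eq:D} is, up to scaling, the index $3/2$ case of the martingale in their construction of stable trees. What we add is an extension of \eqref{eq:D} to the times when $R$ is away from zero, and the observation that its Girsanov drift is the drift in \eqref{eq:SDE}. The function $h$ used for this is a continuum version of the stack-forest weights of \cite{MY}.

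All our limits are taken for an unconditioned random walk, where trees can be matched with excursions path by path, much as in \cite{Aldous}. We therefore do without several parts of \cite{MY}: the asymptotics for stack forests, the estimates of increments, the Stroock--Varadhan theory, the separate analysis of near-zeros, and the almost monotone coupling. No result about $G(N,p)$ is used. The tools are Cayley's formula, the limit theorems of Donsker and Gnedenko, and textbook facts on Brownian motion and stochastic calculus.

\subsubsection{The published formulas}\label{sec:slips}

Our statements differ from those of \cite{MY} in three places.
\begin{enumerate}
\item In \cite{MY}, $g$ is defined with $\frac43$ in place of $\frac23$. This gives $\hat g(x)=2^{-2/3}g(2^{-2/3}x)$. We derive the constant in Section \ref{sec:count}.
\item In \cite{MY}, both integrands in \eqref{eq:alpha} carry a further factor $e^{(x-a)^3/6}$. This comes from the expansion of $(N-m)\log(2(N-m)/N)$ in their Section 4.1, where the term $-\Lambda^3/12$ should be $+\Lambda^3/12$. The probability of acyclicity then gains a factor $e^{-\Lambda^3/6}$, which cancels the extra factor.
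\item In \cite{MY}, the parameter $\lambda$ is attached to $m=N/2+\lambda N^{2/3}$. The corresponding value $p=2m/N^2$ has parameter $2\lambda$.
\end{enumerate}

\subsection{Plan of the paper}

In Section \ref{sec:expl} we find the discrete version of \eqref{eq:D}, show that it converges, and deduce Theorem \ref{thm:expl} for $F(N,m)$. Section \ref{sec:sizes} proves Theorem \ref{thm:m}. Section \ref{sec:diffusion}, which does not depend on the discrete arguments, proves Propositions \ref{prop:exists} and \ref{prop:density}. Section \ref{sec:lift} passes to $F(N,p)$ and completes the proofs of the theorems. Section \ref{sec:printed} concerns only the need for the corrections.

\section{Convergence of the exploration process}\label{sec:expl}

In this section and the next, $m$ is as in Theorem \ref{thm:m}. The number of trees is $K=N-m$, so that
\begin{equation}\label{eq:K}
N-2K=(\lambda+o(1))N^{2/3}.
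\end{equation}

\subsection{Counting forests}\label{sec:count}

Let $\mu(k)=2k^{k-2}e^{-k}/k!$ for $k\ge1$. By the classical identities $\sum k^{k-2}e^{-k}/k!=\frac12$ and $\sum k^{k-1}e^{-k}/k!=1$, this is a probability distribution with mean $2$. Let $S_n$ be a sum of $n$ independent variables of law $\mu$, and let $q_n(k)=\Prob{S_n=k}$. By Cayley's formula, the number of forests on $[N]$ with $K$ trees is
\begin{equation}\label{eq:count}
f_K(N)=\frac{N!}{K!}\sum_{k_1+\dots+k_K=N}\ \prod_{i=1}^K\frac{k_i^{k_i-2}}{k_i!}=\frac{N!\,e^N}{2^KK!}\,q_K(N).
\end{equation}

Stirling's formula gives $\mu(k)\sim\sqrt{2/\pi}\,k^{-5/2}$. Hence, as $t\to0$,
\[
\sum_k\mu(k)\left(e^{-itk}-1+itk\right)\sim\sqrt{\tfrac2\pi}\int_0^\infty\frac{e^{-ita}-1+ita}{a^{5/2}}\dd a
=\sqrt{\tfrac2\pi}\,\Gamma(-\tfrac32)(it)^{3/2}=\tfrac23w^3,
\]
and so $(S_n-2n)/(2n)^{2/3}\tod X$.

Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} applies to any integer random walk whose steps have span $1$. It states that if $(S_n-a_n)/b_n$ converges to a stable law with density $g$, then $b_n\Prob{S_n=k}-g((k-a_n)/b_n)\to0$ uniformly in $k$. Thus, for any sequence $n\sim N/2$,
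\begin{equation}\label{eq:LLT}
\sup_k\left|N^{2/3}q_n(k)-g\left(\frac{k-2n}{N^{2/3}}\right)\right|\to0 .
\end{equation}

\subsection{The law of the first trees}

\begin{lemma}\label{lem:discrete}
Let $1\le j<K$. With respect to the law of $j$ independent Galton--Watson trees with Poisson$(1)$ offspring, the law of $(T_1,\dots,T_j)$ in $F(N,m)$ has density
\begin{equation}\label{eq:DN}
D^N_j=\frac{q_{K-j}(N-n_j)}{q_K(N)}\prod_{i=0}^{j-1}\frac{2(K-i)}{N-n_i},
\end{equation}
read as $0$ if $n_j\ge N$.
\end{lemma}

\begin{proof}
Fix a plane tree $T$ with $k<N$ vertices, having $c_1,\dots,c_k$ children. Its Galton--Watson probability is $e^{-k}/\prod c_i!$. To specify a forest with $T_1=T$, we give the root the label $1$, give the other vertices distinct labels which increase along each set of siblings, and choose a forest with $K-1$ trees on the unused labels. By \eqref{eq:count},
\[
\Prob{T_1=T}=\frac{(N-1)!}{(N-k)!\prod c_i!}\cdot\frac{f_{K-1}(N-k)}{f_K(N)}
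=\frac{e^{-k}}{\prod c_i!}\cdot\frac{2K}{N}\cdot\frac{q_{K-1}(N-k)}{q_K(N)}.
\]
Given the first tree and its labels, the rest of the forest is uniform. We may therefore iterate, and the ratios of the $q$'s telescope.
\end{proof}

\subsection{Convergence of the densities}\label{sec:coupling}

Fix $u>0$, and write
\[
j=\fl{uN^{1/3}},\qquad \tau^N(y)=N^{-2/3}n_{\fl{yN^{1/3}}}.
\]
Apply the exploration to an infinite sequence of independent Poisson$(1)$ Galton--Watson trees. The $c_n$ are then independent Poisson$(1)$ variables, so $Y_n=\sum_{r\le n}(c_r-1)$ is a random walk with mean $0$ and step variance $1$. It first hits $-i$ at time $n_i$, and $Z_n=Y_n+i$ for $n_{i-1}<n\le n_i$. In particular $Z_n$ is within $1$ of $Y_n-\min_{r\le n}Y_r$.

By Donsker's theorem and Skorokhod representation, we can couple $B$ with one copy of this sequence of trees for each $N$, so that almost surely $N^{-1/3}Y_{\fl{tN^{2/3}}}\to B(t)$ locally uniformly. We call this \emph{the coupling}. The running minima then converge, and hence so do their inverses at points of continuity. Thus, almost surely,
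\begin{equation}\label{eq:donsker}
\tilde Z^N\to R\ \text{ locally uniformly},\qquad \tau^N(y)\to\tau(y)\ \text{ wherever $\tau$ is continuous}.
\end{equation}
The subordinator $\tau$ is almost surely continuous at the fixed point $u$.

\begin{lemma}\label{lem:transfer}
Let $\xi_N$ be a function of $(T_1,\dots,T_j)$, and let $\xi$ be a measurable function of $(R(t),\,t\le\tau(u))$, with values in a common metric space. Suppose that $\xi_N\to\xi$ almost surely in the coupling. Then $\xi_N$, evaluated for $F(N,m)$, converges in distribution to $\xi$, evaluated for $(Z^\lambda(t),\,t\le\tau^\lambda(u))$.
\end{lemma}

\begin{proof}
Work in the coupling, where $N^{-2/3}n_j\to\tau(u)<\infty$ almost surely. By \eqref{eq:K} and \eqref{eq:LLT}, the ratio of $q$'s in \eqref{eq:DN} tends to $g(\lambda-\tau(u))/g(\lambda)$. Also, uniformly in $i<j$,
\[
\frac{2(K-i)}{N-n_i}=1+\frac{n_i-(N-2K)-2i}{N-n_i}=1+N^{-1/3}\left(N^{-2/3}n_i-\lambda+o(1)\right).
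\]
So the logarithm of the product in \eqref{eq:DN} is $\int_0^u(\tau^N(y)-\lambda)\dd y+o(1)$. By \eqref{eq:donsker} and bounded convergence, $D^N_j\to D_u$ almost surely.

These variables are non-negative, and they all have mean $1$, by Lemma \ref{lem:discrete} and Proposition \ref{prop:density}. Scheff\'e's lemma gives $D^N_j\to D_u$ in $L^1$. Hence $\E{D^N_j\Phi(\xi_N)}\to\E{D_u\Phi(\xi)}$ for every bounded continuous $\Phi$. By the same two results, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expl} for $F(N,m)$]
By \eqref{eq:donsker} and Lemma \ref{lem:transfer}, in $F(N,m)$ we have
\[
\left(\tilde Z^N(\cdot\wedge\tau^N(u)),\,\tau^N(u)\right)\tod\left(Z^\lambda(\cdot\wedge\tau^\lambda(u)),\,\tau^\lambda(u)\right).
\]
For fixed $t$, it follows that $\limsup_N\Prob{\tau^N(u)\le t}\le\Prob{\tau^\lambda(u)\le t}$, which tends to $0$ as $u\to\infty$. So the stopping can be removed on $[0,t]$.
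\end{proof}

\section{Excursions and tree sizes}\label{sec:sizes}

With $j=\fl{uN^{1/3}}$ as before, let $\cC^{N,u}$ be the ranked sequence formed from $N^{-2/3}|T_i|$, $i\le j$. Let $\cC^{\lambda,u}$ be the ranked excursion lengths of $Z^\lambda$ in $[0,\tau^\lambda(u)]$. We write $\|\cdot\|$ for the $\ell^2$ norm. Recall that ranking two non-negative sequences does not increase the distance between them.

\subsection{The trees explored early}

\begin{lemma}\label{lem:early}
For each $u>0$, in $F(N,m)$ we have $\cC^{N,u}\tod\cC^{\lambda,u}$ in $\ell^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transfer}, it suffices to show that in the coupling $\cC^{N,u}$ converges almost surely to the ranked excursion lengths of $R$ in $[0,\tau(u)]$. Almost surely, these excursions occupy exactly the non-empty intervals $(\tau(y-),\tau(y))$ with $0<y<u$, and their lengths sum to $\tau(u)$; see \cite[Section VI.2]{RY}. Identify the tree $T_i$ with the interval $N^{-2/3}[n_{i-1},n_i]$.

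Take one excursion interval $(\tau(y-),\tau(y))$. On any compact subinterval, $R$ is bounded away from $0$. So by \eqref{eq:donsker} the subinterval lies within a single tree for large $N$. On the other hand, let $y'<y<y''<u$, where $y'$ and $y''$ are continuity points of $\tau$. Then $\tau^N(y')$ and $\tau^N(y'')$ are endpoints of trees, and their limits $\tau(y')$ and $\tau(y'')$ can be taken arbitrarily close to $\tau(y-)$ and $\tau(y)$. Hence the tree containing the midpoint of the excursion is eventually among the first $j$, and its endpoints converge to those of the excursion.

Given $\epsilon>0$, choose finitely many of the excursions, with total length greater than $\tau(u)-\epsilon$. For large $N$ they are matched with distinct trees, whose lengths converge to theirs. Since $\tau^N(u)\to\tau(u)$, the other trees among the first $j$ eventually have total length less than $\epsilon$. So the distance between the two ranked sequences is eventually less than $3\epsilon$.
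\end{proof}

\subsection{The trees explored late}

\begin{lemma}\label{lem:late}
There is a constant $A$ such that in $F(N,m)$, for every $u>0$,
\[
\limsup_{N\to\infty}\E{\|\cC(F(N,m))-\cC^{N,u}\|^2}\le Au^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:count}, the expected number of trees of size $k$ is
\[
\binom Nk k^{k-2}\,\frac{f_{K-1}(N-k)}{f_K(N)}=K\mu(k)\,\frac{q_{K-1}(N-k)}{q_K(N)}\le A'Nk^{-5/2}.
\]
The bound holds for large $N$ and all $k$ by \eqref{eq:LLT}, because $g$ is bounded and $g(\lambda)>0$. A tree $T_i$ with $i>j$ contains none of the labels $1,\dots,j$, and the proportion of $k$-subsets of $[N]$ which avoid these labels is at most $e^{-jk/N}$. So by symmetry,
\[
\mathbb{E}\sum_{i>j}|T_i|^2\le A'N\sum_{k\ge1}k^{-1/2}e^{-jk/N}\le A'N\sqrt{\pi N/j}\sim A'\sqrt{\pi/u}\;N^{4/3}.
\]
The squared distance in the statement is at most $N^{-4/3}\sum_{i>j}|T_i|^2$.
\end{proof}

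\subsection{Proof of Theorem \ref{thm:m}}

Lemmas \ref{lem:early} and \ref{lem:late} with $u=1$ show that the variables $\|\cC(F(N,m))\|$ are tight. They dominate $\|\cC^{N,u}\|$ for every $u$, so by Lemma \ref{lem:early} the increasing family $(\|\cC^{\lambda,u}\|)_{u>0}$ is tight too. Since $\tau^\lambda(u)\to\infty$, the excursion lengths of $Z^\lambda$ are almost surely square-summable, and $\cC^{\lambda,u}\to\cC^\lambda$ in $\ell^2$ as $u\to\infty$. The theorem now follows from the two lemmas by letting $N\to\infty$ and then $u\to\infty$ (see \cite[Theorem 3.2]{Billingsley}). \qed

\section{Regularity of $\alpha$ and the law of $Z^\lambda$}\label{sec:diffusion}

\subsection{The drift as a logarithmic derivative}

For $b\ge0$ and $x\in\R$, define
\[
h(b,x)=\E{g(x-\tau(b))}.
\]
This function is positive and bounded, and $h(0,x)=g(x)$.

\begin{lemma}\label{lem:h}
The function $h$ is smooth on $[0,\infty)\times\R$, and
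\begin{equation}\label{eq:PDE}
\partial_xh=\tfrac12\partial_b^2h,\qquad \partial_bh=(x-\alpha(b,x))\,h .
\end{equation}
In particular $\alpha$ is smooth on $[0,\infty)\times\R$.
\end{lemma}

\begin{proof}
The Brownian passage time $\tau(b)$ satisfies $\E{e^{-it\tau(b)}}=e^{-bw}$. So by \eqref{eq:g},
\[
h(b,x)=\frac1{2\pi}\int_\R e^{itx+w^3/3-bw}\dd t .
\]
The integrand has modulus at most $\exp(-\frac23|t|^{3/2})$, so we may differentiate under the integral any number of times. The first equation is then the identity $it=w^2/2$.

The $t$-derivative of $e^{itx+w^3/3}$ is $i(x+w)e^{itx+w^3/3}$, and its integral over $\R$ is zero. Thus
\[
xg(x)=-\frac1{2\pi}\int_\R w\,e^{itx+w^3/3}\dd t .
\]
Replacing $x$ by $x-\tau(b)$ and taking expectations gives
\[
xh(b,x)-\E{\tau(b)\,g(x-\tau(b))}=\partial_bh(b,x).
\]
For $b>0$, the density of $\tau(b)$ is proportional to $a^{-3/2}e^{-b^2/(2a)}$, so the expectation here equals $\alpha(b,x)h(b,x)$. For $b=0$ both of these quantities vanish.
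\end{proof}

\subsection{Proof of Propositions \ref{prop:exists} and \ref{prop:density}}

Write $\beta(t,b)=\lambda-t-\alpha(b,\lambda-t)$ for the drift. Take $B$ to be the coordinate process on $C[0,\infty)$, with Wiener measure $\mathbb{P}$ and right-continuous natural filtration $(\mathcal F_t)$. Define
\[
M(t)=\frac{h(R(t),\lambda-t)}{g(\lambda)}\exp\left(\int_0^t(s-\lambda)\dd L(s)\right).
\]
Apply It\^o's formula. The $\mathrm{d}t$ terms cancel by the first equation in \eqref{eq:PDE}. The $\mathrm{d}L$ terms cancel because $L$ increases only when $R=0$, and $\partial_bh(0,x)=xh(0,x)$. By the second equation in \eqref{eq:PDE}, what remains is
\[
\mathrm{d}M(t)=M(t)\,\beta(t,R(t))\dd B(t),\qquad M(0)=1 .
\]
On $[0,t]$, the process $M$ is bounded by a constant times $e^{(|\lambda|+t)L(t)}$. This is integrable, since $L(t)$ has the law of $|B(t)|$. So $M$ is a positive martingale, and there is a probability measure $\mathbb{Q}$ on $C[0,\infty)$ with density $M(t)$ on each $\mathcal F_t$. By Girsanov's theorem \cite[Section VIII.1]{RY},
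\begin{equation}\label{eq:unreflected}
B(t)=W(t)+\int_0^t\beta\Big(s,\,B(s)-\min_{r\le s}B(r)\Big)\dd s
\end{equation}
for a $\mathbb{Q}$-Brownian motion $W$. That is, under $\mathbb{Q}$ the pair $(R,L)$ solves \eqref{eq:SDE}.

Conversely, by Skorokhod's reflection lemma \cite[Lemma VI.2.1]{RY}, every solution of \eqref{eq:SDE} arises in this way from a solution $Z^\lambda-L^\lambda$ of \eqref{eq:unreflected}. By Lemma \ref{lem:h}, $\beta$ is Lipschitz on compact sets, so Gronwall's lemma gives pathwise uniqueness for \eqref{eq:unreflected}. Weak existence and pathwise uniqueness imply strong existence and uniqueness in law, by the Yamada--Watanabe theorem \cite[Theorem IX.1.7]{RY}. This proves Proposition \ref{prop:exists}, and shows that $(Z^\lambda,L^\lambda)$ has the law of $(R,L)$ under $\mathbb{Q}$.

Since $\alpha\ge0$, under $\mathbb{Q}$ we have $B(t)\le W(t)+\lambda t-t^2/2\to-\infty$. So $\tau(u)$ is almost surely finite under both measures. By optional stopping, $\mathbb{Q}$ has density $M(\tau(u))$ on $\mathcal F_{\tau(u)}\cap\{\tau(u)\le t\}$ for each $t$, and hence on $\mathcal F_{\tau(u)}$. Finally $R(\tau(u))=0$, and the substitution $s=\tau(y)$ gives $M(\tau(u))=D_u$. This proves Proposition \ref{prop:density}. \qed

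\section{Lifting from $F(N,m)$ to $F(N,p)$}\label{sec:lift}

Let $p$ be as in Theorem \ref{thm:p}, and let $\kappa$ be the number of trees in $F(N,p)$. A forest with $K$ trees has probability proportional to $((1-p)/p)^K$. So given $\kappa=K$, the forest is distributed as $F(N,N-K)$. Moreover, by \eqref{eq:count},
\[
\Prob{\kappa=K}\propto\Prob{\Pi=K}\,q_K(N),
\]
where $\Pi$ is Poisson with mean $\nu=(1-p)/(2p)$. Note that $N-2\nu=(\lambda+o(1))N^{2/3}$.

Let $I_N$ be the set of integers within $N^{3/5}$ of $\nu$. Every sequence $K\in I_N$ satisfies \eqref{eq:K}. So by \eqref{eq:LLT} and the Chernoff bound, there is $c>0$ such that for large $N$ we have $q_K(N)\ge cN^{-2/3}$ on $I_N$, and $\Prob{\Pi\notin I_N}\le e^{-cN^{1/5}}$. As $q_K(N)\le1$ for all $K$,
\[
\Prob{\kappa\notin I_N}\le\frac{\Prob{\Pi\notin I_N}}{cN^{-2/3}\,\Prob{\Pi\in I_N}}\to0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:p}, and of Theorem \ref{thm:expl} for $F(N,p)$]
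Let $\Phi$ be bounded and continuous on $\ell^2$. By Theorem \ref{thm:m}, $\E{\Phi(\cC(F(N,N-K)))}\to\E{\Phi(\cC^\lambda)}$ along every sequence $K\in I_N$, and therefore uniformly over $K\in I_N$. Averaging over $\kappa$ proves Theorem \ref{thm:p}. The same argument applies to $\tilde Z^N$.
\end{proof}

\section{Comparison with the published drift}\label{sec:printed}

Define $\hat\alpha$ in the same way as $\alpha$, with $\hat g(x)e^{x^3/6}$ in place of $g(x)$, where $\hat g$ is as in Section \ref{sec:slips}. The diffusion printed in \cite{MY} is the solution $(\hat Z^\lambda,\hat L^\lambda)$ of \eqref{eq:SDE} with $\hat\alpha$ in place of $\alpha$. We drive both diffusions by the same $W$, and write $C_1^\lambda$ and $\hat C_1^\lambda$ for the lengths of their longest excursions.

\begin{prop}\label{prop:printed}
There is $\lambda_0<0$ such that $\hat C_1^\lambda>C_1^\lambda$ almost surely for each $\lambda\le\lambda_0$.
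\end{prop}

\begin{proof}
Since $\alpha\ge0$ and $\alpha(0,x)=0$, equations \eqref{eq:PDE} give
\[
2g'(x)=\partial_b^2h(0,x)=\left(x^2-\partial_b\alpha(0,x)\right)g(x)\le x^2g(x).
\]
So $e^{x^3/6}/g(x)$ is non-decreasing. Stable densities are unimodal \cite{Yamazato}, so $\hat g$ is non-decreasing on $(-\infty,\lambda_0]$ for some $\lambda_0<0$. Hence the positive function $\rho(x)=\hat g(x)e^{x^3/6}/g(x)$ is non-decreasing there, and tends to $0$ at $-\infty$.

Let $b>0$ and $x\le\lambda_0$. By \eqref{eq:alpha}, $\alpha(b,x)$ is the mean of a positive density on $(0,\infty)$. The mean after reweighting by $a\mapsto\rho(x-a)$ is $\hat\alpha(b,x)$. This weight is non-increasing and not constant, so $\hat\alpha(b,x)<\alpha(b,x)$.

Now let $\lambda\le\lambda_0$, and let $(s,t)$ be a longest excursion interval of $Z^\lambda$. On $[s,t]$, the difference $\Delta=\hat Z^\lambda-Z^\lambda$ satisfies $\Delta(s)\ge0$ and
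\[
\mathrm{d}\Delta(r)=-\gamma(r)\Delta(r)\dd r+(\alpha-\hat\alpha)(\hat Z^\lambda(r),\lambda-r)\dd r+\mathrm{d}\hat L^\lambda(r),
\]
where $\gamma$ is a difference quotient of $\alpha$, and is bounded by Lemma \ref{lem:h}. So $\Delta(r)\exp(\int_s^r\gamma)$ is non-decreasing. It follows that $\hat Z^\lambda\ge Z^\lambda>0$ on $(s,t)$, and then that the increase is strict. Thus $\hat Z^\lambda(t)>0$, and the excursion of $\hat Z^\lambda$ containing $(s,t)$ is strictly longer.
\end{proof}

By Theorem \ref{thm:p}, the printed statement for $F(N,p)$ therefore fails for every $\lambda\le\lambda_0$.

Suppose that the printed statement for $F(N,m)$ held for all $\lambda\le\lambda_0$. By Theorem \ref{thm:m}, $\hat C_1^\lambda$ would have the law of $C_1^{2\lambda}$. Iterating Proposition \ref{prop:printed}, $C_1^{2^n\lambda_0}$ would stochastically dominate $C_1^{\lambda_0}>0$ for every $n$. But for $\lambda<0$, \eqref{eq:SDE} shows that an excursion of $Z^\lambda$ on $(s,t)$ requires $W(t)-W(s)\ge(t-s)(|\lambda|+t/2)$. Hence, almost surely,
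\[
C_1^\lambda\le\sup_{t>0}\frac{2\max_{r\le t}|W(r)|}{|\lambda|+t/2}\to0\qquad\text{as }\lambda\to-\infty,
\]
which is a contradiction.

\end{document}
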